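\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\norm}[1]{{\mathopen\|#1\mathclose\|}}
\newcommand{\measure}{\operatorname{measure}}
\newcommand{\card}{\operatorname{card}}

\begin{document}
\title[Symmetric sequence norms in arbitrary r.i. spaces]
{Symmetric Sequence Norms of Independent Random Variables
in Arbitrary Rearrangement Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Independent random variables, order statistics, symmetric
sequence space, rearrangement invariant space, random permutation}
\subjclass{60E15, 60G50, 46B45, 46E30}

\begin{abstract}
\noindent
For independent random variables $X_1,\dots,X_n$ and a symmetric sequence
space $N$, we find the distribution of $\norm{(X_i)}_N$ up to absolute
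constants. This yields a deterministic formula for
$\norm{\norm{(X_i)}_N}_M$ in every rearrangement invariant space $M$.
The earlier formula of Montgomery-Smith is valid for all $N$ only under a
condition of Kruglov type on $M$, and its constants depend on $M$.
Our result also covers quasi-normed spaces, and has a counterpart for
random permutations.
\end{abstract}

\maketitle

\section{Introduction}

Montgomery-Smith \cite{ms}, following up work of Gordon, Litvak, Sch\"utt
and Werner \cite{glsw}, studied how to compute $\norm{\norm{(X_i)}_N}_M$
from the laws of the individual $X_i$. Here $X_1,\dots,X_n$ are
independent real random variables, $M$ is a rearrangement invariant space
on $[0,1]$, and $N$ is a symmetric sequence space. His answer requires
$M$ to contain $L_q$ for some finite $q$. Our purpose is to give an answer
that requires nothing of $M$, $N$ or the random variables, and in which
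the constants are absolute.

Both spaces are taken to be normed unless quasi-norms are mentioned, and
are scaled so that the constant function $1$ and the unit vectors have
norm one. A function outside $M$ has infinite norm. We write $f^\#$ for
the right continuous non-increasing rearrangement of $|f|$, extended by
zero to $(0,\infty)$, and $A\approx B$ when each of $A$, $B$ is at most a
constant multiple of the other.

The formula of \cite{ms} is built from the disjunctification of $(X_i)$,
which is the right continuous non-increasing function
$Y\colon(0,\infty)\to[0,\infty)$ with
$\measure\{Y>s\}=\sum_i\Pr(|X_i|>s)$ for $s\ge0$. It reads
\begin{equation}
\label{e old}
  \norm{\norm{(X_i)}_N}_M\approx\norm{Y|_{[0,1]}}_M+\norm{(Y(j))}_N ,
\end{equation}
and it descends from the inequalities of Rosenthal \cite{rosenthal} and
of Johnson and Schechtman \cite{js}.

The limits of this formula have since been worked out.
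Junge \cite{junge}, who found the case $M=L_p$ independently, showed that
the best upper constant valid for all $N$ is then of order
$p/(1+\log p)$. Astashkin and Tikhomirov \cite{at} extended the lower
bound to quasi-normed spaces. Astashkin and Sukochev \cite{as10},
\cite{as11} showed that, among spaces $M$ with the Fatou property,
equation~(\ref{e old}) holds for all $N$ exactly when $M$ has the Kruglov
property. This means that for $f\in M$, the sum of a Poisson number of
independent copies of $f$ again lies in $M$. Jiao, Sukochev, Xie and
Zanin \cite{jsxz} found the corresponding criterion for quasi-normed $M$
and $N$. So to treat the remaining spaces $M$, or even to treat $L_p$
uniformly in $p$, one needs a different right hand side.

Such formulae are known in special situations. For $N=\ell_1$, and hence
for norms that reduce to sums, Lata\l a \cite{latala97} found the moments,
and Hitczenko and Montgomery-Smith \cite{hms} found the distribution. For
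general norms, the moment estimates of Lata\l a \cite{latala96} and of
Lata\l a and Strzelecka \cite{ls} are uniform in $p$, but they assume
log-concave tails or regular growth of moments. We know of no earlier
formula that allows arbitrary $M$, arbitrary $N$ and arbitrary laws.

We will use a family of {\bf trimmed disjunctifications}. For
$1\le j\le n$, $s\ge0$ and $u>0$, put
\begin{equation}
\label{e trim}
\begin{split}
  \lambda_j(s)&=\min_{\card A=j-1}\ \sum_{i\notin A}\Pr(|X_i|>s),\\
  Y_j(u)&=\inf\{s\ge0\colon\lambda_j(s)\le u\},
\end{split}
\end{equation}
where $A$ runs over subsets of $\{1,\dots,n\}$. Thus at each level $s$ we
discard the $j-1$ largest probabilities, and $Y_1=Y$. For instance, if
$X_i=a_i\xi_i$, where $a_1\ge\dots\ge a_n\ge0$ and the $\xi_i$ have a
common law, then $Y_j$ is the disjunctification of $X_j,\dots,X_n$.
For $0<t\le1$ define
\begin{equation}
\label{e W}
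  W(t)=\sup\Bigl\{\norm{(Y_j(jt_j))_{j=1}^n}_N\colon
  0<t_j\le1,\ \prod_{j=1}^n t_j\ge t\Bigr\}.
\end{equation}
We can now state our main result.

\begin{thm}
\label{t main}
Let $X_1,\dots,X_n$ be independent, let $N$ be any symmetric sequence
space, and put $U=\norm{(X_i)}_N$. Then
\begin{equation}
\label{e dist}
  \tfrac17\,U^\#(3t)\le W(t)\le8\,U^\#(t/2)\qquad(0<t\le1).
\end{equation}
Consequently, for every rearrangement invariant space $M$,
\begin{equation}
\label{e main}
  \tfrac1{16}\norm W_M\le\norm{\norm{(X_i)}_N}_M\le21\norm W_M .
\end{equation}
If $M$ and $N$ are only quasi-normed, the same inequalities hold with
constants depending only on the constants in their quasi-triangle
inequalities.
\end{thm}

The two terms of equation~(\ref{e old}) correspond to the trivial bounds
$W(t)\ge Y(t)$ and $W(t)\ge W(1)$. At the other extreme, $Y_j(0+)$ is the
$j$th largest of the numbers $\norm{X_i}_\infty$. Hence
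$\norm W_\infty=\norm{(\norm{X_i}_\infty)}_N$, which is the exact value of
$\norm U_\infty$.

After proving the theorem, we deduce a formula for $\norm U_p$ that is
uniform in $p$, and we determine for which individual pairs $(M,N)$
equation~(\ref{e old}) is true. For the Orlicz space $M=\exp L^\alpha$,
$\alpha\ge1$, it is true precisely when $\ell_\alpha$ embeds into $N$.
The final section carries Theorem~\ref{t main} over to random
permutations.

\section{Proof of Main Theorem}

From now on we assume, as we may, that $X_i\ge0$. For a sequence $x$ of
length $n$, let $x_1^*\ge\dots\ge x_n^*$ be the moduli of its entries in
order, and let $x_k^*=0$ for $k>n$. Let $B(t)$ be the set of sequences
$(Y_j(jt_j))$ that appear in equation~(\ref{e W}).

Each $\lambda_j$ is non-increasing, right continuous, and tends to zero
at infinity. So $Y_j$ is finite, and for $s\ge0$
\begin{equation}
\label{e inverse}
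  Y_j(u)>s\quad\Longleftrightarrow\quad\lambda_j(s)>u .
\end{equation}
Also $Y_j(u)$ is non-increasing in both $j$ and $u$.

We will compare $(X_k^*)$ with the members of $B(t)$ coordinate by
coordinate, and bring in the norm only at the end. Our first lemma
puts those members in order.

\begin{lemma}
\label{l sort}
Let $y=(Y_j(jt_j))\in B(t)$, and let $u_1\le\dots\le u_n$ be the numbers
$t_j$ in increasing order. For $1\le k\le n$ and every positive integer
$r$,
\[
  u_k\ge t^{1/k},\qquad y_k^*\le Y(u_k),\qquad
  y^*_{(r+1)k-1}\le Y_k(rku_k).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $u_k^k\ge u_1\cdots u_k\ge t$, and the
second because $y_j\le Y(t_j)$. For the third, all but at most
$(rk-1)+(k-1)$ indices $j$ satisfy both $j\ge rk$ and $t_j\ge u_k$, and
for such $j$ we have $y_j\le Y_k(rku_k)$.
\end{proof}

For $m=1$ the next lemma is the familiar lower bound for the tail of a
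maximum, see \cite[Proposition~2.1]{hms}. The proof is a resampling form
of the usual double counting that compares consecutive elementary
symmetric functions.

\begin{lemma}
\label{l lower}
If $m\le n$ and $s_1\ge\dots\ge s_m\ge0$, then
\[
  \Pr(X_j^*>s_j\text{ for all }j\le m)\ge
  \prod_{j=1}^m\frac{\lambda_j(s_j)}{j+\lambda_j(s_j)} .
\]
\end{lemma}

\begin{proof}
Let $E_j$ be the set of $x\in[0,\infty)^n$ with $x_l^*>s_l$ for all
$l\le j$, so that $E_0=[0,\infty)^n$. Fix $1\le j\le m$, and call a
coordinate large if it exceeds $s_j$. Since the $s_l$ are non-increasing,
every point of $D=E_{j-1}\setminus E_j$ has exactly $j-1$ large
coordinates. Let $F$ be the set of points of $E_j$ with exactly $j$ large
coordinates.

Let $X'$ be an independent copy of $X=(X_i)$. Conditioning on $X$ and
using the definition of $\lambda_j$, we get
\[
  \lambda_j(s_j)\Pr(X\in D)\le\sum_{i=1}^n\Pr(X\in D,\ X_i\le s_j<X_i').
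\]
On the $i$th event on the right, the vector obtained from $X$ by replacing
$X_i$ with $X_i'$ lies in $F$, and its $i$th coordinate is large. This
vector has the same law as $X$. Hence the right hand side is at most
\[
  \sum_{i=1}^n\Pr(X\in F,\ X_i>s_j)=j\Pr(X\in F)\le j\Pr(X\in E_j).
\]
Rearranging gives
$(j+\lambda_j(s_j))\Pr(X\in E_j)\ge\lambda_j(s_j)\Pr(X\in E_{j-1})$,
and the lemma follows by induction.
\end{proof}

We also need a lower bound for the typical size of the order statistics.
Estimates of this kind appear in \cite{at} and \cite{jsxz}.

\begin{lemma}
\label{l typical}
We have $\Pr(X_k^*\ge Y(3k)\text{ for all }k)>1/2$.
\end{lemma}

\begin{proof}
Suppose that $0\le s<Y(3k)$, and let $S=\card\{i\colon X_i>s\}$. Then
$\E S=\lambda_1(s)>3k$, and so
\begin{align*}
  \Pr(X_k^*\le s)&=\Pr(S\le k-1)\le2^{k-1}\E2^{-S}\\
  &=2^{k-1}\prod_i\bigl(1-\tfrac12\Pr(X_i>s)\bigr)\le2^{k-1}e^{-3k/2}.
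\end{align*}
Thus $\Pr(X_k^*<Y(3k))\le2^{k-1}e^{-3k/2}$, which is trivially true when
$Y(3k)=0$. These bounds sum to $1/(e^{3/2}-2)<1/2$.
\end{proof}

The last lemma goes in the opposite direction. It refines the first
moment count used in \cite{ms}, which is taken there from Marcus and Zinn
\cite{mz}. We count at several levels at once, and at each level we avoid
the indices that were discarded in equation~(\ref{e trim}).

\begin{lemma}
\label{l upper}
Let $J\subseteq\{1,\dots,n\}$ be non-empty, with largest element $m$, and
let $0<v_j\le1$ for $j\in J$. Then
\[
  \Pr\bigl(X^*_{5j-2}>Y_j(jv_j)\text{ for all }j\in J\bigr)
  \le4^{-m}\prod_{j\in J}v_j^2 .
\]
\end{lemma}

\begin{proof}
For $j\in J$ put $s_j=Y_j(jv_j)$. By (\ref{e inverse}) there is a set
$A_j$ of $j-1$ indices with $\sum_{i\notin A_j}\Pr(X_i>s_j)\le jv_j$.
For $1\le l\le2m$, let $j(l)$ be the least $j\in J$ with $l\le2j$. Each
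$j\in J$ occurs as $j(l)$ at least twice, namely for $l=2j-1$ and $l=2j$.

Let $Z$ be the number of sequences $(i_1,\dots,i_{2m})$ of distinct
indices such that $i_l\notin A_{j(l)}$ and $X_{i_l}>s_{j(l)}$ for all
$l$. By independence,
\[
  \E Z\le\prod_{l=1}^{2m}j(l)\,v_{j(l)} .
\]
On the event in the statement, we can build such sequences one term at a
time. Whatever $i_1,\dots,i_{l-1}$ are, if $j=j(l)$ then the number of
choices for $i_l$ is at least
\[
  (5j-2)-(j-1)-(2j-1)=2j .
\]
So $Z\ge\prod_l2j(l)$ on this event. By Markov's inequality its
probability is at most
$\prod_l(v_{j(l)}/2)\le4^{-m}\prod_{j\in J}v_j^2$.
\end{proof}

These lemmas combine into a form of Theorem~\ref{t main} in which no norm
appears.

\begin{thm}
\label{t order}
Let $0<t\le1$.
\begin{enumerate}
\item[(a)] For every $y\in B(t)$,
\[
  \Pr(X_k^*\ge y^*_{5k-1}\text{ for all }k)>t/2 .
\]
\item[(b)] Outside an event of probability at most $3t/2$, there is a
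$y\in B(t)$, depending on the outcome, such that $X^*_{5k-2}\le y_k$ for
all $k\le n$.
\end{enumerate}
\end{thm}

\begin{proof}
For part~(a), take $(u_k)$ as in Lemma~\ref{l sort}, and put
$z_k=Y_k(4ku_k)$. Then $(z_k)$ is non-increasing, and
$y^*_{5k-1}\le z_k$. The indices $k$ with $u_k\le3/4$ and $z_k>0$ form an
initial segment $\{1,\dots,m\}$, possibly empty. If $k\le m$ and $0<c<1$,
then $\lambda_k(cz_k)>4ku_k$ by (\ref{e inverse}). So
Lemma~\ref{l lower} gives
\[
  \Pr(X_k^*>cz_k\text{ for all }k\le m)
  \ge\prod_{k=1}^m\frac{4u_k}{1+4u_k}\ge\prod_{k=1}^mu_k\ge t .
\]
Letting $c$ increase to $1$, we find that the event
$G=\{X_k^*\ge z_k\text{ for all }k\le m\}$ has probability at least $t$.

For $k>m$ we have $z_k\le Y(3k)$. Hence, if $H$ is the event of
Lemma~\ref{l typical}, then $X_k^*\ge z_k$ for all $k\le n$ on $G\cap H$.
Harris's inequality (\cite{harris}, \cite{epw}) says that two events whose
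indicators are non-decreasing functions of independent real random
variables are non-negatively correlated. It applies to $G$ and $H$, and
so $\Pr(G\cap H)\ge\Pr(G)\Pr(H)>t/2$.

For part~(b), define for $1\le j\le n$
\[
  \theta_j=\inf\{w\ge0\colon X^*_{5j-2}\le Y_j(je^{-w})\}\in[0,\infty].
\]
This is a non-decreasing function of $X^*_{5j-2}$, and so is a random
variable. The inequality that defines it fails for $0\le w<\theta_j$, and
holds for $w>\theta_j$. By Lemma~\ref{l upper}, for non-empty $J$ and
$w_j\ge0$,
\[
  \Pr(\theta_j>w_j\text{ for all }j\in J)
  \le4^{-\max J}\prod_{j\in J}e^{-2w_j}.
\]
Now write $e^{\theta_j}=1+\int_0^\infty e^w1_{\{\theta_j>w\}}\,dw$,
expand the product over $j$, and take expectations. There are $2^{m-1}$
sets $J$ with $\max J=m$, so we obtain
\[
  \E\prod_{j=1}^ne^{\theta_j}
  \le1+\sum_{J\ne\emptyset}4^{-\max J}
  \le1+\sum_{m=1}^\infty2^{m-1}4^{-m}=\frac32 .
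\]
Therefore $\prod_je^{-\theta_j}>t$ outside an event of probability at most
$3t/2$. When this holds, choose $0<t_j<e^{-\theta_j}$ with
$\prod_jt_j\ge t$. Then $y=(Y_j(jt_j))$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
For integers $0\le c<b$ and any finite sequence $x$,
\begin{equation}
\label{e split}
  \norm x_N\le(b-c-1)\,x_1^*+b\,\norm{(x^*_{bk-c})_{k\ge1}}_N .
\end{equation}
To see this, remove the first $b-c-1$ terms of $x^*$, and divide the rest
according to the residue of the index modulo $b$.

We begin with the lower bound for $U$. If $0\le s<Y(t)$, then
$\lambda_1(s)>t$, and Lemma~\ref{l lower} gives
$\Pr(U>s)\ge\Pr(X_1^*>s)>t/2$. Hence $Y(t)\le U^\#(t/2)$. Next let
$y\in B(t)$. By Theorem~\ref{t order}(a) we have
$\norm{(y^*_{5k-1})}_N\le U^\#(t/2)$. Since $y_1^*\le Y(t)$,
inequality~(\ref{e split}) shows that
\[
  \norm y_N\le3Y(t)+5\norm{(y^*_{5k-1})}_N\le8\,U^\#(t/2).
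\]

For the upper bound, note that
$\Pr(X_1^*>Y(t))\le\lambda_1(Y(t))\le t$. Also $Y(t)\le W(t)$, as one sees
by taking $(t_j)=(t,1,\dots,1)$. So by Theorem~\ref{t order}(b), outside
an event of probability at most $5t/2$ we have
\[
  U\le2X_1^*+5\norm{(X^*_{5k-2})}_N\le7\,W(t).
\]
This proves (\ref{e dist}).

If $f\ge0$ is non-increasing on $[0,1]$ and $m$ is a positive integer,
then $f(\cdot/m)$ is equimeasurable with a sum of $m$ disjoint translates
of $f1_{[0,1/m]}$. Hence $\norm{f(\cdot/m)}_M\le m\norm f_M$. The cases
$m=2$ and $m=3$ turn (\ref{e dist}) into (\ref{e main}).

The triangle inequality has been used only in this last step and in
(\ref{e split}), each time for at most eight summands. The assertion about
quasi-norms follows.
\end{proof}

\section{Application to Moments and Orlicz Spaces}

Sometimes the supremum that defines $W$ can be read off at once. Take for
$N$ the weak $\ell_q$ space, with quasi-norm $\max_kk^{1/q}x_k^*$,
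$0<q<\infty$. Then
\[
  \max_kk^{1/q}Y_k(kt^{1/k})\le W(t)\le2^{1/q}\max_kk^{1/q}Y_k(kt^{1/k}).
\]
The left inequality comes from choosing $t_j=t^{1/k}$ for $j\le k$ and
$t_j=1$ otherwise, and the right one from Lemma~\ref{l sort} with $r=1$.

For any $N$, each moment of $U$ requires only one value of $W$. The
following removes the factor $p/(1+\log p)$ that separates the two bounds
in \cite{junge}.

\begin{cor}
\label{c moments}
For $1\le p<\infty$ we have, with absolute constants,
\[
  \norm{\norm{(X_i)}_N}_p\approx\norm{Y|_{[0,1]}}_p+W(e^{-p}).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{t main} it suffices to estimate $\norm W_p$. The lower
bound holds because $W\ge Y$ and $\norm W_p\ge e^{-1}W(e^{-p})$.

For the upper bound, let $e^{-mp}\le t<e^{-(m-1)p}$, where $m$ is a
positive integer, and let $y=(Y_j(jt_j))\in B(t)$. Lay intervals of
lengths $\log(1/t_j)$ end to end in $[0,mp]$. At most $m-1$ of them
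contain one of the points $p,2p,\dots,(m-1)p$ in their interior. By
Lemma~\ref{l sort}, the corresponding coordinates of $y$ add up to at
most $\sum_{k<m}Y(t^{1/k})$. The other indices fall into $m$ groups, in
each of which the product of the $t_j$ is at least $e^{-p}$. The
restriction of $y$ to any one group has norm at most $W(e^{-p})$. Thus
for $0<t<1$
\[
  W(t)\le W(e^{-p})\sum_{k\ge0}1_{\{t<e^{-kp}\}}
  +\sum_{k\ge1}Y(t^{1/k})1_{\{t<e^{-kp}\}} .
\]
Moreover
\[
  \int_0^{e^{-kp}}Y(t^{1/k})^p\,dt
  =\int_0^{e^{-p}}Y(v)^pkv^{k-1}\,dv
  \le ke^{-(k-1)p}\norm{Y|_{[0,1]}}_p^p .
\]
Since $\sum_{k\ge0}e^{-k}<2$ and $\sum_{k\ge1}ke^{-(k-1)}<3$, we conclude
that $\norm W_p\le2W(e^{-p})+3\norm{Y|_{[0,1]}}_p$.
\end{proof}

Next we decide when equation~(\ref{e old}) is true for a given pair of
spaces. Let $\mathcal F_n$ be the set of right continuous non-increasing
functions $f\colon(0,\infty)\to[0,\infty)$ that vanish on $[n,\infty)$.
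As in \cite{ms}, put
\[
  \norm f_P=\norm{f|_{[0,1]}}_M+\norm{(f(j))}_N .
\]
The lower bound in (\ref{e old}) always holds. Indeed
$\lambda_j\ge\lambda_1-(j-1)$, so $Y_j(j)\ge Y(2j-1)$, and
(\ref{e split}) gives $\norm{(Y(j))}_N\le2W(1)$. Hence
$\norm Y_P\le3\norm W_M$. The question is therefore whether the numbers
$C_n(M,N)$ are bounded, where $C_n(M,N)$ is the least $C$ such that
$\norm U_M\le C\norm Y_P$ for all independent $X_1,\dots,X_n$.

For $f\in\mathcal F_n$ and $0<t\le1$, define
\[
  T_nf(t)=\sup\Bigl\{\norm{(f(jt_j))_{j=1}^n}_N\colon
  0<t_j\le1,\ \prod_{j=1}^nt_j\ge t\Bigr\}.
\]

\begin{thm}
\label{t pair}
We always have $W\le T_nY$. If the $X_i$ are identically distributed,
then also $T_nY\le4W$. Consequently, with absolute constants,
\[
  C_n(M,N)\approx\sup\{\norm{T_nf}_M\colon f\in\mathcal F_n,\ \norm f_P\le1\}.
\]
\end{thm}

\begin{proof}
The first assertion holds because $Y_j\le Y$. If the $X_i$ are
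identically distributed, then $Y_k(u)=Y(nu/(n-k+1))$, which is at least
$Y(2u)$ when $3k-1\le n$. Let $x=(Y(jt_j))$, where $\prod_jt_j\ge t$.
The proof of Lemma~\ref{l sort}, with $r=2$ and with $Y$ in place of
each $Y_j$, shows that
\[
  x^*_{3k-1}\le Y(2ku_k)\le Y_k(ku_k)\qquad(3k-1\le n).
\]
Since $(Y_k(ku_k))\in B(t)$, inequality~(\ref{e split}) gives
$\norm x_N\le Y(t)+3W(t)\le4W(t)$.

Every $f\in\mathcal F_n$ is the disjunctification of $n$ independent
copies of $f(n\tau)$, where $\tau$ is uniform on $(0,1)$. So the last
assertion follows from the first two and Theorem~\ref{t main}.
\end{proof}

To use this criterion, we separate the indices with $t_j\ge1/2$ from the
others. Suppose that $\norm f_P\le1$. Since $\norm{1_{[0,v]}}_M\ge v$, we
have $f(v)\le1/v$ for $v\le1$, and more precisely
$f(1/2)\le2\norm{f|_{[0,1]}}_M$. So (\ref{e split}) gives
$\norm{(f(j/2))}_N\le f(1/2)+2\norm{(f(j))}_N\le2$. Therefore
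\begin{equation}
\label{e T}
  T_nf(t)\le2+\sup\norm{(f(t_j)1_{\{t_j<1/2\}})_{j=1}^n}_N ,
\end{equation}
where the supremum is over the same $(t_j)$ as before.

This recovers the theorem of \cite{ms}. Indeed, because $u_k\ge t^{1/k}$,
the supremum in (\ref{e T}) is at most $\sum_{k\ge1}g_k(t)$, where
$g_k(t)=f(t^{1/k})1_{\{t<2^{-k}\}}$. Each $g_k$ is at most $f$. For
$k\ge2q$ we also have $g_k(t)\le t^{-1/(2q)}1_{\{t<2^{-k}\}}$, so that
$\norm{g_k}_q\le2^{(1-k/2)/q}$. If $L_q$ embeds into $M$, then
$\sum_k\norm{g_k}_M$ is thus bounded in terms of $q$ and the embedding
constant.

Now let $\exp L^\alpha$ be the Orlicz space on $[0,1]$ given by
$\Phi(x)=2^{x^\alpha}-1$, with the Luxemburg norm. For $\alpha>1$ it
lacks the Kruglov property.

\begin{cor}
\label{c exp}
Let $1\le\alpha<\infty$, and let
$D_n=\sup\{\norm x_N\colon x\in\mathbb R^n,\ \norm x_\alpha=1\}$. Then
$C_n(\exp L^\alpha,N)\approx D_n$, with absolute constants. In
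particular, equation~(\ref{e old}) holds for $M=\exp L^\alpha$, uniformly
in $n$, if and only if $\ell_\alpha$ embeds into $N$ via the natural
embedding.
\end{cor}

\begin{proof}
Write $M=\exp L^\alpha$, and let $f\in\mathcal F_n$ with $\norm f_P\le1$.
For $v\le1/2$ we have $v2^{f(v)^\alpha}\le\int_0^12^{f^\alpha}\le2$, and
so $f(v)^\alpha\le2\log_2(1/v)$. By (\ref{e T}),
\[
  T_nf(t)\le2+D_n\bigl(2\log_2(1/t)\bigr)^{1/\alpha}.
\]
The function $(\frac12\log_2(1/t))^{1/\alpha}$ has norm one in $M$. Hence
$\norm{T_nf}_M\le2+4D_n\le6D_n$, and Theorem~\ref{t pair} gives the upper
bound.

Conversely, let $x\in\mathbb R^n$ have positive entries, with
$\norm x_\alpha=1$. Take $R$ so large that
$\sum_i2^{-Rx_i^\alpha/2}\le1$. Let the $X_i$ be independent, with
$X_i=x_i$ with probability $2^{-Rx_i^\alpha}$, and $X_i=0$ otherwise.
Then $Y(1)=0$, and
\[
  \int_0^1\Phi\bigl((R/2)^{1/\alpha}Y(t)\bigr)\,dt
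  \le\sum_i2^{-Rx_i^\alpha/2}\le1 ,
\]
so $\norm Y_P\le(2/R)^{1/\alpha}$. On the other hand $(X_i)=x$ with
probability $2^{-R}$, so $\norm U_M\ge(R+1)^{-1/\alpha}\norm x_N$.
Letting $R\to\infty$ gives $C_n(M,N)\ge\norm x_N/2$. By continuity and
symmetry of the norm, the supremum of $\norm x_N$ over such $x$ is $D_n$.
\end{proof}

\section{Application to Random Permutations}

Let $(a_{il})$ be an $n\times n$ matrix with non-negative entries, let
$\pi$ be a uniformly distributed permutation of $\{1,\dots,n\}$, and put
$X_i=a_{i\pi(i)}$. Formulae like (\ref{e old}) for this dependent sequence
go back to Kwapie\'n and Sch\"utt \cite{ks}. They were studied in
rearrangement invariant spaces in \cite{mss}, \cite{azss} and
\cite{as16}, and again their validity is governed by the Kruglov property.
Our method removes this restriction too, provided that we trim both rows
and columns. In this section put
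\[
  \lambda_j(s)=\frac1n\min_{\card A=\card A'=j-1}
  \card\{(i,l)\colon i\notin A,\ l\notin A',\ a_{il}>s\},
\]
and define $Y_j$, $Y=Y_1$, $B(t)$ and $W$ from these functions as before.
We still have $\lambda_1(s)=\sum_i\Pr(X_i>s)$, and (\ref{e inverse}) and
Lemma~\ref{l sort} remain true.

\begin{thm}
\label{t perm}
If $U=\norm{(a_{i\pi(i)})}_N$, then
\[
  \tfrac1{16}\,U^\#(3t)\le W(t)\le385\,U^\#(t/3)\qquad(0<t\le1).
\]
Hence $\norm U_M\approx\norm W_M$ for every rearrangement invariant space
$M$, and $\norm U_p\approx\norm{Y|_{[0,1]}}_p+W(e^{-p})$ for
$1\le p<\infty$, with absolute constants.
\end{thm}

\begin{proof}
We supply substitutes for Lemmas~\ref{l lower}, \ref{l typical}
and~\ref{l upper}. By the cells of $\pi$ we mean the pairs $(i,\pi(i))$.

First, for $m\le n$ and $s_1\ge\dots\ge s_m\ge0$,
\begin{equation}
\label{e perm lower}
  \Pr(X_j^*>s_j\text{ for all }j\le m)\ge
  \prod_{j=1}^m\frac{\lambda_j(s_j)}{2j+\lambda_j(s_j)} .
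\end{equation}
To prove this, let $E_j$ be the set of permutations for which $X_k^*>s_k$
for all $k\le j$. Fix $j$, and call a pair $(i,l)$ large if $a_{il}>s_j$.
Each $\pi\in E_{j-1}\setminus E_j$ has exactly $j-1$ large cells, and at
least $n\lambda_j(s_j)$ large pairs $(i,l)$ share no row or column with
these cells. Given such a pair, exchange the values of $\pi$ at $i$ and
at $i'=\pi^{-1}(l)$. The resulting permutation $\pi'$ keeps the large
cells of $\pi$, and gains $(i,l)$ and at most one other large cell. So
$\pi'\in E_j$. The triple $(\pi,i,l)$ is determined by $(\pi',i,i')$, and
for a given $\pi'$ there are at most $j+1\le2j$ possibilities for $i$, and
at most $n$ for $i'$. Therefore
\[
  n\lambda_j(s_j)\card(E_{j-1}\setminus E_j)\le2jn\card E_j ,
\]
and (\ref{e perm lower}) follows by induction.

Second,
\begin{equation}
\label{e perm typical}
  \Pr(X_k^*\ge Y(64k)\text{ for all }k)\ge5/8 .
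\end{equation}
Indeed, let $h\ge0$ be an integer, and suppose that
$0\le s<Y(64\cdot2^h)$. Put $S=\card\{i\colon X_i>s\}$ and $\mu=\E S$, so
that $64\cdot2^h<\mu\le n$. Two distinct pairs are both cells of $\pi$
with probability at most $1/(n(n-1))$. Hence
$\E S(S-1)\le n\mu^2/(n-1)$, and the variance of $S$ is at most
$\mu+\mu^2/(n-1)\le3\mu$. By Chebyshev's inequality,
\[
  \Pr(X^*_{2^{h+1}}\le s)\le\Pr(S\le\mu/2)\le12/\mu\le\tfrac3{16}2^{-h}.
\]
Let $s$ increase to $Y(64\cdot2^h)$, and sum over $h$. With probability
at least $5/8$ we then have $X^*_{2^{h+1}}\ge Y(64\cdot2^h)$ for all $h$.
This gives (\ref{e perm typical}) on choosing $h$ with
$2^h\le k<2^{h+1}$.

Now let $y\in B(t)$, take $(u_k)$ as in Lemma~\ref{l sort}, and put
$z_k=Y_k(128ku_k)$, so that $y^*_{129k-1}\le z_k$. Let $\{1,\dots,m\}$ be
the set of $k$ with $u_k\le1/2$ and $z_k>0$. For these $k$ we have
$128u_k/(2+128u_k)\ge u_k$. As in the proof of
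Theorem~\ref{t order}(a), inequality~(\ref{e perm lower}) shows that
$X_k^*\ge z_k$ for all $k\le m$ with probability at least $t$. For $k>m$
we have $z_k\le Y(64k)$, so (\ref{e perm typical}) applies. Thus each of
$(z_k)_{k\le m}$ and $(z_k)_{k>m}$ has norm at most $U^\#(t/3)$. Also
$Y(t)\le U^\#(t/3)$, by the case of (\ref{e perm lower}) with one factor.
Hence (\ref{e split}) gives
\[
  \norm y_N\le127\,Y(t)+129\norm z_N\le385\,U^\#(t/3).
\]

Third, Lemma~\ref{l upper} holds with $10j-3$ in place of $5j-2$. In its
proof, let $A_j$ and $A_j'$ attain the minimum that defines
$\lambda_j(s_j)$, and impose on the sequences counted by $Z$ the further
condition $\pi(i_l)\notin A'_{j(l)}$. The probability that $r$ given
distinct pairs are all cells of $\pi$ is zero if $r>n$, and otherwise is
at most $(n-r)!/n!\le(n!)^{-r/n}\le(e/n)^r$. So
$\E Z\le\prod_l e\,j(l)v_{j(l)}$. On the event in question, the number of
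choices for $i_l$, with $j=j(l)$, is at least
\[
  (10j-3)-2(j-1)-(2j-1)=6j\ge2ej ,
\]
and Markov's inequality gives the same bound as before.

The proof of Theorem~\ref{t order}(b) used independence only through
Lemma~\ref{l upper}, so that statement holds here with $10k-3$ in place
of $5k-2$. Consequently, outside an event of probability at most $5t/2$,
\[
  U\le6X_1^*+10\norm{(X^*_{10k-3})}_N\le16\,W(t).
\]
The formula for $\norm U_M$ follows by dilation as in
Theorem~\ref{t main}. The estimate of $\norm W_p$ in
Corollary~\ref{c moments} used only the monotonicity of $Y_j(u)$ in $j$
and $u$, so it applies unchanged.
\end{proof}

We close with a remark on other kinds of dependence. With the original
definition (\ref{e trim}), the upper bounds for $U$ in
Theorem~\ref{t main} used independence only to estimate $\E Z$ in
Lemma~\ref{l upper}. They therefore hold, with the same constants,
whenever
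\[
  \Pr(|X_i|>s_i\text{ for all }i\in I)\le\prod_{i\in I}\Pr(|X_i|>s_i)
\]
for all sets $I$ and all $s_i\ge0$. This includes the case in which the
$|X_i|$ are negatively associated.

\begin{thebibliography}{99}

\bibitem{as10}
S.~V. Astashkin and F.~A. Sukochev,
Best constants in Rosenthal-type inequalities and the Kruglov operator,
\emph{Ann. Probab.} {\bf 38} (2010), 1986--2008.

\bibitem{as11}
S.~V. Astashkin and F.~A. Sukochev,
Symmetric quasi-norms of sums of independent random variables in symmetric
function spaces with the Kruglov property,
\emph{Israel J. Math.} {\bf 184} (2011), 455--476.

\bibitem{as16}
S.~V. Astashkin and F.~A. Sukochev,
Randomized operators on $n\times n$ matrices and applications,
\emph{Integral Equations Operator Theory} {\bf 86} (2016), 333--358.

\bibitem{at}
S.~V. Astashkin and K.~E. Tikhomirov,
A probabilistic version of Rosenthal's inequality,
\emph{Proc. Amer. Math. Soc.} {\bf 141} (2013), 3539--3547.

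\bibitem{azss}
S.~V. Astashkin, D.~V. Zanin, E.~M. Semenov and F.~A. Sukochev,
Kruglov operator and operators defined by random permutations,
\emph{Funct. Anal. Appl.} {\bf 43} (2009), 83--95.

\bibitem{epw}
J.~D. Esary, F. Proschan and D.~W. Walkup,
Association of random variables, with applications,
\emph{Ann. Math. Statist.} {\bf 38} (1967), 1466--1474.

\bibitem{glsw}
Y. Gordon, A. Litvak, C. Sch\"utt and E. Werner,
Orlicz norms of sequences of random variables,
\emph{Ann. Probab.} {\bf 30} (2002), 1833--1853.

\bibitem{harris}
T.~E. Harris,
A lower bound for the critical probability in a certain percolation
process,
\emph{Proc. Cambridge Philos. Soc.} {\bf 56} (1960), 13--20.

\bibitem{hms}
P. Hitczenko and S. Montgomery-Smith,
Measuring the magnitude of sums of independent random variables,
\emph{Ann. Probab.} {\bf 29} (2001), 447--466.

\bibitem{jsxz}
Y. Jiao, F. Sukochev, G. Xie and D. Zanin,
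Rosenthal's inequalities: $\Delta$-norms and quasi-Banach symmetric
sequence spaces,
\emph{Studia Math.} {\bf 255} (2020), 55--81.

\bibitem{js}
W.~B. Johnson and G. Schechtman,
Sums of independent random variables in rearrangement invariant function
spaces,
\emph{Ann. Probab.} {\bf 17} (1989), 789--808.

\bibitem{junge}
M. Junge,
The optimal order for the $p$-th moment of sums of independent random
variables with respect to symmetric norms and related combinatorial
estimates,
\emph{Positivity} {\bf 10} (2006), 201--230.

\bibitem{ks}
S. Kwapie\'n and C. Sch\"utt,
Some combinatorial and probabilistic inequalities and their application
to Banach space theory,
\emph{Studia Math.} {\bf 82} (1985), 91--106.

\bibitem{latala96}
R. Lata\l a,
Tail and moment estimates for sums of independent random vectors with
logarithmically concave tails,
\emph{Studia Math.} {\bf 118} (1996), 301--304.

\bibitem{latala97}
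R. Lata\l a,
Estimation of moments of sums of independent real random variables,
\emph{Ann. Probab.} {\bf 25} (1997), 1502--1513.

\bibitem{ls}
R. Lata\l a and M. Strzelecka,
Comparison of weak and strong moments for vectors with independent
coordinates,
\emph{Mathematika} {\bf 64} (2018), 211--229.

\bibitem{mz}
M.~B. Marcus and J. Zinn,
The bounded law of the iterated logarithm for the weighted empirical
distribution process in the non-i.i.d.\ case,
\emph{Ann. Probab.} {\bf 12} (1984), 335--360.

\bibitem{ms}
S. Montgomery-Smith,
Rearrangement invariant norms of symmetric sequence norms of independent
sequences of random variables,
\emph{Israel J. Math.} {\bf 131} (2002), 51--60; arXiv:math/0106114.

\bibitem{mss}
S. Montgomery-Smith and E.~M. Semenov,
Random rearrangements and operators,
\emph{Amer. Math. Soc. Transl. Ser. 2} {\bf 184} (1998), 157--183.

\bibitem{rosenthal}
H.~P. Rosenthal,
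On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent
random variables,
\emph{Israel J. Math.} {\bf 8} (1970), 273--303.

\end{thebibliography}

\end{document}
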